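# Berry–Esseen bounds over convex sets beyond the fourth moment: the sharp rate $d^{3/4}/\sqrt n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known general bounds for the normal approximation of a sum of $n$ independent vectors in $\mathbb R^d$, uniformly over convex sets, are never smaller than order $d/\sqrt n$. We prove an inequality that contains them up to an absolute constant, and a second inequality in terms of third moments of one-dimensional marginals. For i.i.d. summands whose marginals have bounded sixth moments, the error is $O(d^{3/4}/\sqrt n)$. This rate is optimal.

## 1. Results

Let $X_1,\dots,X_n$ be independent centred random vectors in $\mathbb R^d$ with finite third moments. Suppose that $W=\sum X_i$ has covariance $I$, and let $Z\sim N(0,I)$. Put
$$\Delta=\sup_{A\text{ convex Borel}}|P(W\in A)-P(Z\in A)|,\qquad \beta_p=\sum_iE|X_i|^p .$$
We write $C$ for absolute constants and $\|\cdot\|$ for the Hilbert–Schmidt norm of a matrix or tensor.

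### Previous results

Chen and Fang [6] proved $\Delta\le115\,d^{1/2}\beta_3$. Bentkus [3] proved $\Delta\le Cd^{1/4}\beta_3$, and Raič [12] made the constant explicit. Fang and Koike [7] obtained $Cd^{1/4}\beta_4^{1/2}$ up to a logarithm, which Cai, Yang and Zhang [5] removed.

Two recent preprints eliminate the factor $d^{1/4}$. Ling [9] proved $\Delta\le980\beta_3$, and Zhilova [13] proved
$$\Delta\le 49.7\,\beta_p^{1/(p-2)},\qquad 3\le p\le4.\tag{1}$$

Since $\beta_p\ge d^{p/2}n^{1-p/2}$, the right side of (1) is always at least $d/\sqrt n$. Zhilova showed that higher moment bounds on the norms or coordinates of the summands do not improve this rate. She obtained the better rate $\sqrt{d/n}$ when the coordinates are independent.

### New results

Define
$$T=\sum_iEX_i^{\otimes3},\qquad \lambda=\sup_{|\theta|=1}\sum_iE|\theta\cdot X_i|^3,\qquad q=\sum_iP(|X_i|>1).$$

**Theorem 1.** *For $3\le p<6$,*
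$$\Delta\le C\Big(\|T\|+\frac{\beta_p^{1/(p-2)}}{\sqrt{6-p}}\Big).$$
*Moreover, $\Delta\le C\big(\|T\|+\beta_6^{1/4}\sqrt{\log 2d}\,\big)$.*

For $3\le p\le4$ one has $\|T\|\le2\beta_p^{1/(p-2)}$ (see Section 2). So Theorem 1 contains (1), up to the constant, and extends it beyond $p=4$.

**Theorem 2.** $\ \Delta\le C\,(d^{3/4}\lambda+q)$.

**Corollary.** *Let $X_i=\xi_i/\sqrt n$, where the $\xi_i$ are i.i.d. copies of a centred vector $\xi$ with covariance $I$.*

*(a) If $E(\theta\cdot\xi)^6\le M$ for all unit vectors $\theta$, then $\Delta\le CM^{1/4}d^{3/4}/\sqrt n$.*

*(b) If $E|\xi|^6\le Md^3$ and $E\xi^{\otimes3}=0$, then $\Delta\le CM^{1/4}d^{3/4}\sqrt{\log(2d)/n}$.*

Indeed, let $b=M^{1/4}d^{3/4}/\sqrt n$, which we may assume is at most $1$. In both cases $q\le\beta_6\le b^4$. In case (a), Hölder's inequality also gives $\lambda\le M^{1/4}/\sqrt n$.

Case (a) covers sub-Gaussian and sub-exponential vectors, and case (b) covers symmetric vectors with bounded coordinates. The coordinates may be arbitrarily dependent. The required sample size drops from $d^2$ to $d^{3/2}$, with an extra logarithm in (b).

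**Theorem 3 (sharpness).**

*(a) Let $d=\binom k2$ with $k\ge3$, and let $\xi=(\varepsilon_i\varepsilon_j)_{i<j\le k}$, where the $\varepsilon_i$ are independent random signs. Then Corollary (a) applies with $M=5^6$, and $\Delta\ge C^{-1}d^{3/4}/\sqrt n$ for all $n\ge Cd^{3/2}$.*

*(b) For each $p>6$ there are sums with $T=0$ for which $\beta_p\to0$ polynomially in $d$, while $\Delta\to1$.*

We do not compute the constants, and we do not know whether the logarithm at $p=6$ is needed.

### Method and credit

We follow Zhilova [13] in reducing to Rademacher sums by random swaps and in smoothing these with Gaussian noise adapted to the summands. Anisotropic smoothing and swaps of bounded displacement also appear in [9].

The main new step is a $\chi^2$ estimate of order $\beta_6$ for smoothed Rademacher sums. It comes from applying the Brascamp–Lieb inequality on $\mathbb C^d$ to the Bargmann transform, in the spirit of Ball's work on sections of the cube [1]. The fourth-order term is then harmonic and averages to zero. We remove the noise using a second-order Tweedie formula and Nazarov's perimeter bound [10]. No result of [9] or [13] is used in the proofs.

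## 2. Tools

Write $\gamma_\Sigma=N(0,\Sigma)$ and $\phi=\gamma_{I/9}$. We identify measures with their densities. Primes on random vectors denote independent copies, and $\varepsilon_i$ are random signs independent of everything else.

For a signed measure $\nu$, let $\|\nu\|_1$ be its total variation norm and let $\|\nu\|_{\mathcal C}=\sup_{A\text{ convex}}|\nu(A)|$. The latter is affine invariant, and $\|\nu_1*\nu_2\|_{\mathcal C}\le\|\nu_1\|_{\mathcal C}\|\nu_2\|_1$. When bounding a distance between probability measures, we may assume that the quantities on the right side are smaller than any given absolute constant.

Orthogonality of Hermite polynomials gives, for any $m$-tensor $B$,
$$\|\langle B,\nabla^m\gamma_{aI}\rangle\|_1\le a^{-m/2}\sqrt{m!}\,\|B\|.\tag{2}$$
Interpolating means and covariances linearly, we deduce
$$\|N(m,\Sigma_1)-N(0,\Sigma_2)\|_1\le C(|m|+\|\Sigma_1-\Sigma_2\|)\quad\text{if }\Sigma_1,\Sigma_2\succeq I/9.\tag{3}$$
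For $m=3,4$ we have $|x\cdot y|^m\le\frac12(|x|^{2m-4}+|y|^{2m-4})(x\cdot y)^2$. Hence any random vectors $Y_i$ satisfy
$$\Big\|\sum_iEY_i^{\otimes m}\Big\|^2=\sum_{i,j}E(Y_i\cdot Y_j')^m\le\Big\|\sum_jEY_jY_j^\top\Big\|_{op}\sum_iE|Y_i|^{2m-2}.\tag{4}$$

For example, let $3\le p\le4$ and $b=\beta_p^{1/(p-2)}$. By (4), the part of $T$ from $|X_i|\le b$ has norm at most $(b^{4-p}\beta_p)^{1/2}=b$. The rest has norm at most $b^{3-p}\beta_p=b$. Thus $\|T\|\le2b$, as claimed above.

**Lemma 4** (Nazarov [10]). *Let $\Gamma\succ0$, $h=\|\Gamma\|^{1/2}$ and $\mathcal E=\{\Gamma^{1/2}x:|x|\le1\}$. For convex $A$ and $t>0$, the sets $(A+t\mathcal E)\setminus A$ and $A\setminus\{x:x+t\mathcal E\subset A\}$ have measure at most $Cth$ under any Gaussian law with covariance $\succeq I/4$.*

*Proof.* We recall the argument. By conditioning and scaling, assume the law is standard. Let $f(y)\propto e^{-y\cdot\Gamma y/2}$ be the density of $\Gamma^{-1/2}Z$. By the coarea formula and approximation, it suffices to show $\int_{\partial K}f\le2h$ for smooth convex bodies $K$.

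Let $\mathbf n$ be the outer normal. The map $(y,t)\mapsto y+t\mathbf n(y)$, $t>0$, is injective with Jacobian at least $1$. Therefore
$$1\ge\int_{\partial K}f(y)\int_0^\infty(1-t\,\mathbf n\cdot\Gamma y)e^{-t^2h^2/2}\,dt\,dy=\frac{\sqrt{\pi/2}}h\int_{\partial K}f-\frac1{h^2}\int_K(\operatorname{tr}\Gamma-|\Gamma y|^2)f,$$
by the divergence theorem. The last integral is at most $\operatorname{Var}(Z\cdot\Gamma Z)^{1/2}=\sqrt2h^2$. ∎

**Lemma 5.** *If $v_i$ are independent random vectors with $|v_i|\le1$ and $\sum Ev_iv_i^\top\preceq I$, then*
$$E\Big\|\sum\varepsilon_iv_iv_i^\top\Big\|_{op}\le2\Big(\sum E|v_i|^6\Big)^{1/4}.$$

*Proof.* Expanding the trace, and then separating $i=j$ from $i\ne j$, gives
$$E\operatorname{tr}\Big(\sum\varepsilon_iv_iv_i^\top\Big)^4\le3\sum_{i,j}E|v_i|^4(v_i\cdot v_j)^2\le3\sum_iE(|v_i|^8+|v_i|^6).\qquad∎$$

**Lemma 6.** *Let $Y_i$ be independent and centred, with $|Y_i|\le2$. Let $\mu$ be the law of their sum and $\Sigma$ its covariance. Put*
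$$T_i=EY_i^{\otimes3},\quad T_Y=\sum T_i,\quad\sigma^2=\sum\|T_i\|^2,\quad\kappa^2=\sum_{i,j}E(Y_i\cdot Y_j')^4.$$
*Then*
$$\|(\mu-\gamma_\Sigma)*\phi\|_1\le C(\|T_Y\|+\sigma^2+\kappa),\tag{5}$$
$$\big\|(\mu-\gamma_\Sigma)*\phi+\tfrac16\langle T_Y,\nabla^3(\gamma_\Sigma*\phi)\rangle\big\|_1\le C(\|T_Y\|^2+\sigma^2+\kappa).\tag{6}$$

*Proof.* By (2), both bounds are trivial unless $\sigma^2+\kappa$ is small, so assume it is. Let $\mu_i$ and $\Sigma_i$ be the law and covariance of $Y_i$, and let $t_{ij}=\|Y_i\cdot Y_j'\|_{L^4}$. Then $0\le\langle\Sigma_i,\Sigma_j\rangle\le t_{ij}^2\le\kappa$.

For $a\in[1/36,1/9]$ put $u_i=\mu_i-\gamma_{\Sigma_i}$ and $w_i^a=u_i*\gamma_{aI-\Sigma_i}$. We have
$$w_i^a+\gamma_{aI}=\sum_{k,l\ge0}\frac{(-1)^{k+l}}{k!\,l!\,2^l}\big\langle B^i_{kl},\nabla^{k+2l}\gamma_{aI}\big\rangle,\qquad B^i_{kl}=EY_i^{\otimes k}\otimes\Sigma_i^{\otimes l}.$$
Indeed, by (2) the $(k,l)$ term has $L^1$ norm at most $(2/a)^{k/2+l}(k!)^{-1/2}\|B^i_{kl}\|$. So the series converges absolutely, and Fourier transforms identify its sum.

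The terms with $k+2l\le3$ add up to $\gamma_{aI}-\frac16\langle T_i,\nabla^3\gamma_{aI}\rangle$. For $k+2l\ge4$ and any index set $J$,
$$\Big\|\sum_{i\in J}B_{kl}^i\Big\|^2\le4^k\sum_{i,j\in J}t_{ij}^{\min(k,4)+2l}\le4^k\kappa^{(l-2)_+}\sum_{i,j\in J}t_{ij}^4 .$$
Sum the series, first with $J$ the full index set and then with singletons. This gives
$$\Big\|\sum_iw_i^a+\tfrac16\langle T_Y,\nabla^3\gamma_{aI}\rangle\Big\|_1\le C\kappa,\qquad\sum_i\|w_i^a\|_1^2\le C(\sigma^2+\kappa^2).$$

For $s\in[0,1]$, let $\nu_s$ be the convolution of the probability measures $\gamma_{\Sigma_i}+su_i$, and let $\nu_s^i$ omit the $i$th factor. Then
$$\frac d{ds}\,\nu_s*\gamma_{aI}=\sum_iw_i^a*\gamma_{\Sigma_i}*\nu_s^i=\Big(\sum_iw_i^a\Big)*\nu_s-s\sum_iw_i^a*u_i*\nu_s^i .$$
Also $w_i^a*u_i=w_i^{a/2}*w_i^{a/2}*\gamma_{\Sigma_i}$. Hence, for $a\in\{1/18,1/9\}$,
$$\Big\|(\nu_s-\gamma_\Sigma)*\gamma_{aI}+\tfrac16\langle T_Y,\nabla^3\gamma_{aI}\rangle*\int_0^s\nu_t\,dt\Big\|_1\le C(\sigma^2+\kappa).\tag{7}$$
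By (2), this proves (5). It also proves (5) with $\nu_s$ in place of $\mu$ and $\gamma_{I/18}$ in place of $\phi$.

Finally take $s=1$ and $a=1/9$ in (7), and write $\phi=\gamma_{I/18}*\gamma_{I/18}$. Replacing $\nu_t$ by $\gamma_\Sigma$ costs at most $C\|T_Y\|(\|T_Y\|+\sigma^2+\kappa)$. This proves (6). ∎

## 3. Rademacher sums

A *frame* is a finite family $v=(v_i)$ of nonzero vectors with $\sum v_iv_i^\top=I$. For any spanning family with $\Sigma=\sum v_iv_i^\top$, define
$$\Delta(v)=\Big\|\mathcal L\Big(\sum\varepsilon_iv_i\Big)-\gamma_\Sigma\Big\|_{\mathcal C}.$$
This is unchanged on passing to the normalized frame $(\Sigma^{-1/2}v_i)$.

In this section $v$ is a frame, $r_i=|v_i|$ and $\beta=\sum r_i^6$. If $\beta\le6^{-4}$, Lemma 5 gives a partition $I_1\cup I_2$ of the indices such that
$$I/3\preceq\Sigma_j:=\sum_{i\in I_j}v_iv_i^\top\preceq2I/3\qquad(j=1,2).$$
We fix such a partition and put $\Delta_2=\Delta((v_i)_{i\in I_2})$.

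Let $g(w)=e^{-w^2/2}\cosh w$. For a real matrix $B\succ0$, let $\zeta\in\mathbb C^d$ have density $\pi^{-d}(\det B)e^{-\zeta^*B\zeta}$. With the dot product extended bilinearly, define
$$\mathcal M(B)=E\prod_{i\in I_1}|g(\zeta\cdot v_i)|^2.$$

### 3.1. The Brascamp–Lieb estimate

Suppose $B=\sum u_iu_i^\top$ with real $u_i\ne0$, and put $c_i=u_i\cdot B^{-1}u_i$, so that $\sum c_i=d$. Let $z\in\mathbb C$ have density $\pi^{-1}e^{-|z|^2}$. For measurable $f_i:\mathbb C\to[0,\infty)$,
$$E\prod_if_i(\zeta\cdot u_i)\le\prod_i\big(Ef_i(\sqrt{c_i}\,z)^{1/c_i}\big)^{c_i}.\tag{8}$$
This is the geometric Brascamp–Lieb inequality [1, 2] in $\mathbb R^{2d}$. Indeed, after normalizing to $B=I$, the orthogonal projections $P_i$ onto the planes $\mathbb Cu_i$ satisfy $\sum c_iP_i=I$.

**Lemma 7.** *Let $B=\sum_{I_1}(1+\delta_i)v_iv_i^\top$ with $\delta_i>0$, and let $c_i=(1+\delta_i)v_i\cdot B^{-1}v_i$. If $c_i\le\delta_i\le1$ for all $i$, then*
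$$\log\mathcal M(B)\le C\sum_{i\in I_1}\big(c_i^3+c_ie^{-\delta_i/(2c_i)}\big).$$

*Proof.* Let $0<c\le\delta\le1$ and $w=x+iy=z\sqrt{c/(1+\delta)}$. By (8), it suffices to prove
$$E|g(w)|^{2/c}\le1+Cc^2+Ce^{-\delta/(2c)}.$$
Since $\cosh^2x\le e^{x^2}$,
$$|g(w)|^2e^{-|w|^2}=(\cosh^2x-\sin^2y)e^{-2x^2}\le\exp(-x^2-e^{-x^2}\sin^2y)\le e^{-(x^2+\sin^2y)/2}.$$
Therefore
$$|g(w)|^{2/c}e^{-|z|^2}\le\exp\Big(-\frac{x^2+\sin^2y+2\delta|w|^2}{2c}\Big).\tag{9}$$
As $\delta\ge c$, the region $|w|>1$ contributes at most
$$\frac Cc\,e^{-\delta/(2c)}\iint e^{-(x^2+\sin^2y)/(2c)-y^2/2}\,dx\,dy\le Ce^{-\delta/(2c)}.$$

On $|w|\le1$, the function $\log g$ is analytic and is $O(|w|^4)$. So $a=(2/c)\operatorname{Re}\log g(w)$ has mean zero on circles about the origin, and $|a|\le Cc|z|^4$. By (9), $e^{a-|z|^2}\le e^{-|z|^2/8}$ on this region. Since $e^a\le1+a+a^2(1+e^a)$, the region contributes at most $1+Cc^2$. ∎

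### 3.2. Removing Gaussian noise

**Proposition 8.** *Let $\Gamma\succ0$, $h=\|\Gamma\|^{1/2}$ and $\chi^2=\mathcal M(\Sigma_1+\Gamma/2)-1$. If $\chi\le1$, then*
$$\Delta(v)\le C_1(h+\beta^{1/2}+\chi\Delta_2),$$
*where $C_1$ is absolute.*

*Proof.* Put $\epsilon=h+\beta^{1/2}+\chi\Delta_2$ and assume $h^2\le1/12$. Let $W_j=\sum_{I_j}\varepsilon_iv_i$ have law $\mu_j$, let $W=W_1+W_2$, and let $N\sim\gamma_\Gamma$ be independent of these. Set
$$Y=W_1+N,\qquad S=\Sigma_1+\Gamma,\qquad R=\Sigma_1S^{-1},\qquad U=W_1-RY.$$
Let $f$ be the density of $Y$ with respect to $\gamma_S$.

**Step 1.** We claim that, for some function $\psi\ge0$,
$$\int|f-1|\,d\gamma_S\le\chi,\qquad f(y)\,E[UU^\top\mid Y=y]\preceq(1+\psi(y))\Gamma,\qquad\int\psi\,d\gamma_S\le3\chi.\tag{10}$$
These statements are invariant under linear changes of coordinates. For this step, assume therefore that $S=I$ and $\Gamma=\operatorname{diag}(m_1,\dots,m_d)$ with $0<m_j<1$.

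Then $f$ is a Schwartz function. Expand it in monic Hermite polynomials as $f=\sum a_\alpha H_\alpha$, where $a_0=1$. Their generating function gives
$$\sum_\alpha a_\alpha\zeta^\alpha=Ee^{\zeta\cdot Y-\zeta\cdot\zeta/2}=\prod_{I_1}g(\zeta\cdot v_i)\qquad(\zeta\in\mathbb C^d).$$
Monomials are orthogonal under the complex Gaussian law, so
$$\chi^2=\sum_{\alpha\ne0}a_\alpha^2\,\alpha!\prod_j(1-m_j/2)^{-\alpha_j}\ge\sum_{\alpha\ne0}a_\alpha^2\,\alpha!\,e^{m\cdot\alpha/2}.$$
It follows that $\int(f-1)^2d\gamma_I\le\chi^2$, and that
$$\int\|\Gamma^{1/2}\nabla^2f\,\Gamma^{1/2}\|^2d\gamma_I\le\sum_\alpha a_\alpha^2\,\alpha!\,(m\cdot\alpha)^2\le4\chi^2.$$
In these coordinates $U=\Gamma Y-N$. Completing the square gives
$$f(y)\,E[e^{u\cdot U}\mid Y=y]=e^{u\cdot(\Gamma-\Gamma^2)u/2}f(y+\Gamma u).$$
Differentiating twice at $u=0$ gives
$$f(y)\,E[UU^\top\mid Y=y]=(\Gamma-\Gamma^2)f(y)+\Gamma\nabla^2f(y)\Gamma.$$
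So (10) holds with $\psi=|f-1|+\|\Gamma^{1/2}\nabla^2f\,\Gamma^{1/2}\|$.

**Step 2.** Return to the original coordinates. We claim that
$$\|\mathcal L(LY+W_2)-\gamma_I\|_{\mathcal C}\le C\epsilon\qquad\text{for }L\in\{I,R\}.\tag{11}$$
We have $\|L\|_{op}\le2$. The matrix $LSL^\top-\Sigma_1$ equals $\Gamma$ or $-(\Gamma-\Gamma S^{-1}\Gamma)$, so its norm is at most $h^2$. In particular $LSL^\top\succeq I/4$.

Let $\nu=\mathcal L(LY)$ and $\tilde\gamma=\gamma_{LSL^\top}$. Then
$$\nu*\mu_2-\tilde\gamma*\gamma_{\Sigma_2}=(\nu-\tilde\gamma)*(\mu_2-\gamma_{\Sigma_2})+\tilde\gamma*(\mu_2-\gamma_{\Sigma_2})+(\nu-\tilde\gamma)*\gamma_{\Sigma_2}.$$
By (10), the first term has $\mathcal C$-norm at most $\chi\Delta_2$.

The other two terms contain $\phi$ as a convolution factor. Apply (5) to $(\varepsilon_iv_i)_{I_2}$ and to $(\varepsilon_iLv_i)_{I_1}$. Their third moments vanish, and $\kappa^2\le C\beta$ by (4). Thus both terms have $L^1$ norm at most $C\beta^{1/2}$. Finally, $\|\tilde\gamma*\gamma_{\Sigma_2}-\gamma_I\|_1\le Ch^2$ by (3). This proves (11).

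**Step 3.** For a nonempty convex set $A$, put
$$\rho_A(x)=\inf_{a\in A}|\Gamma^{-1/2}(x-a)|,\qquad k_A=\frac{1\{\rho_A>2\}}{\rho_A^2}=\int_2^\infty\frac2{t^3}\,1\{2<\rho_A\le t\}\,dt.$$
The sublevel sets of $\rho_A$ are convex. So for any signed measure $\nu$, and by Lemma 4 for any Gaussian vector $G$ with covariance $\succeq I/4$,
$$\Big|\int k_A\,d\nu\Big|\le\tfrac12\|\nu\|_{\mathcal C},\qquad Ek_A(G)\le Ch.\tag{12}$$
If $\rho_A(x)>2$, a separating hyperplane gives $u$ with $u\cdot\Gamma u=1$ and $u\cdot(x-a)\ge\rho_A(x)$ for all $a\in A$. By Chebyshev's inequality, any random vector $\xi$ with $E\xi\xi^\top\preceq s\Gamma$ then satisfies
$$P(x+\xi\in A)\le s\,k_A(x).\tag{13}$$

*Upper bound.* Write $W=V+U$ with $V=RY+W_2$. Apply (13) conditionally on $(Y,W_2)$ and use (10):
$$P(W\in A)\le P(\rho_A(V)\le2)+\int(1+\psi(y))\,Ek_A(Ry+W_2)\,\gamma_S(dy).$$
The first term is at most $\gamma_I(A)+C\epsilon$, by (11) and Lemma 4. The part of the integral without $\psi$ equals $\int k_A\,d(\gamma_{RSR^\top}*\mu_2)$. By (12) and Step 2, it is at most $C(h+\beta^{1/2})$. By (10) and (12), the part with $\psi$ is at most $3\chi(Ch+\Delta_2/2)$. Hence $P(W\in A)\le\gamma_I(A)+C\epsilon$.

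*Lower bound.* Let $A_0=\{x:x+3\mathcal E\subset A\}$, with $\mathcal E$ as in Lemma 4. Then $\gamma_I(A)\le\gamma_I(A_0)+Ch$, which suffices if $A_0$ is empty. Otherwise $\rho_{A_0}\ge3$ outside $A$. Use (11), then (13) conditionally on $W$, and then (12):
$$\begin{aligned}\gamma_I(A)&\le P(W+N\in A_0)+C\epsilon\\&\le P(W\in A)+Ek_{A_0}(W)+C\epsilon\le P(W\in A)+\tfrac12\Delta(v)+C\epsilon.\end{aligned}$$
The two bounds give $\Delta(v)\le\frac12\Delta(v)+C\epsilon$. ∎

### 3.3. Two bounds for frames

Define $\omega(0)=0$ and
$$\omega(t)=t^4\log^2(e/t)\quad(0<t\le1),\qquad\omega(t)=t\quad(t\ge1).$$
The ratio $\omega(t)/t$ is nondecreasing, and $\min(t,t^4)\le\omega(t)\le t$.

**Proposition 9.** *If a frame satisfies $\max r_i\le b$ and $\sum r_i^2\omega(r_i/b)\le1$, then $\Delta(v)\le C_0b$, where $C_0$ is absolute.*

*Proof.* We use induction on the number of vectors, for all $b$ at once. We will choose absolute constants in the order $K$ (large), $b_0$ (small), and $C_0\ge1/b_0$. The claim is trivial for $b\ge b_0$, so let $b<b_0$.

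With $\ell_i=\log(eb/r_i)\ge1$, the hypothesis reads $\sum r_i^6\ell_i^2\le b^4$. Thus $\beta\le b^4$, and the partition exists.

The normalized frame of $I_2$ has fewer vectors, of lengths at most $\sqrt3r_i$. It satisfies the hypotheses with $6b$, because $3\omega(\sqrt3t/6)\le\omega(t)$. Hence $\Delta_2\le6C_0b$.

Take $\delta_i=Kr_i^2\ell_i\le Kb^2\le1$ and $\Gamma=2\sum_{I_1}\delta_iv_iv_i^\top$. Then
$$\|\Gamma\|^2=4\sum_{i,j\in I_1}\delta_i\delta_j(v_i\cdot v_j)^2\le4\sum_i\delta_i^2r_i^2\le4K^2b^4.$$
Let $K\ge48$. In Lemma 7 we have $c_i\le6r_i^2\le\delta_i$ and
$$e^{-\delta_i/(2c_i)}\le e^{-K\ell_i/12}\le e^{-K/12}(r_i/b)^4.$$
Therefore $\log(1+\chi^2)\le C(b^4+e^{-K/12})$.

Choose $K$ and $b_0$ so that $\chi\le\min(1,1/(12C_1))$. Proposition 8 gives $\Delta(v)\le C_1(\sqrt{2K}+1)b+C_0b/2$. This is at most $C_0b$ for large $C_0$. ∎

The logarithm disappears if no small set of vectors carries much of the variance in any direction.

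**Proposition 10.** *There is an absolute constant $\eta\in(0,1)$ with the following property. If a frame satisfies*
$$\max r_i\le\tau\sqrt d,\qquad\sup_{|\theta|=1}\sum_i\big((\theta\cdot v_i)^2-\tau^2\big)_+\le\eta^4,$$
*then $\Delta(v)\le C\tau d^{3/4}$.*

*Proof.* Put $b=\tau d^{3/4}$, so that $\beta\le b^4$. We choose first $\eta$, then a large constant $K\ge6$, and then assume $b$ is small.

Take $\delta=K\tau^2d\le1$ and $\Gamma=2\delta\Sigma_1$, so that $h\le\sqrt{2K}\,b$. Let $\zeta$ correspond to $B=(1+\delta)\Sigma_1$, and put $w_i=\zeta\cdot v_i$. Here $c_i=v_i\cdot\Sigma_1^{-1}v_i\le3r_i^2\le\delta/2$. All sums and products below are over $I_1$. We split the expectation $\mathcal M(B)$ at $|\zeta|=R_0:=\eta^3/\tau$.

*Inside the ball.* Define
$$\varphi(w)=\max(\log|\cosh w|^2,-2)-\operatorname{Re}w^2.$$
Then $\varphi\ge\log|g|^2$, with equality for $|w|\le1$. Write $|\nabla\cdot|$ for local Lipschitz constants. We have
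$$|\nabla\varphi(w)|\le C\min(|w|^3,|w|),$$
because $\tanh w-w=O(|w|^3)$ on the unit disc and $|\tanh w|^2\le1+|\cosh w|^{-2}$ everywhere.

Let $\Phi(\zeta)=\sum\varphi(w_i)$. If $|\zeta|\le R_0$, the set $J=\{i:|w_i|>\eta\}$ has at most $\eta^4/\tau^2$ elements. By hypothesis, $\sum_Jv_iv_i^\top\preceq2\eta^4I$. Applying Cauchy–Schwarz separately on $J$ and on its complement gives
$$|\nabla\Phi(\zeta)|^2\le C\sum\min(|w_i|^6,\eta^4|w_i|^2).\tag{14}$$
Let $\Pi$ be the radial projection onto the ball $|\zeta|\le R_0$. It is a contraction and does not increase any $|w_i|$. So $\Phi\circ\Pi$ satisfies (14) everywhere.

The law of $(\Pi\zeta)\cdot v_i$ is rotation invariant in $\mathbb C$. The mean of $\varphi$ on the circle $|w|=t$ is zero for $t\le1$, and at most $Ct^6$ otherwise. Hence $E\Phi(\Pi\zeta)\le C\beta$.

The Maurey–Pisier inequality [11] states that $Ee^{F(Z)-EF(Z)}\le Ee^{\pi^2|\nabla F(Z)|^2/8}$ for Lipschitz $F$ and standard Gaussian $Z$. We apply it, using $B\succeq I/3$, and then apply (8). With an absolute constant $C_2$ that does not depend on $\eta$ or $K$,
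$$\begin{aligned}Ee^{\Phi(\Pi\zeta)}&\le e^{C\beta}\prod\Big(Ee^{C_2\min(c_i^2|z|^6,\ \eta^4|z|^2)}\Big)^{c_i}\\&\le e^{C\beta}\prod\Big(1+C_2c_i^2\,E\big[|z|^6e^{C_2\eta^4|z|^2}\big]\Big)^{c_i}.\end{aligned}$$
Fix $\eta$ so that $C_2\eta^4\le1/2$. The ball then contributes at most $e^{C\beta}$ to $\mathcal M(B)$.

*Outside the ball.* Compare the density of $\zeta$ with the density corresponding to $(1+\delta/2)\Sigma_1$. By Lemma 7, the contribution is at most
$$2^de^{-\delta R_0^2/6}\,\mathcal M\big((1+\delta/2)\Sigma_1\big)\le e^{Cd-K\eta^6d/6}\le e^{-2d}$$
for large $K$.

Thus $\chi\le Cb^2+e^{-d}\le1$. The normalized frame of $I_2$ has lengths at most $2b$. Since $\omega(t)\le t$, Proposition 9 applies to it with parameter $2bd$, so $\Delta_2\le\min(1,Cbd)$. Therefore $\chi\Delta_2\le Cb$, and Proposition 8 completes the proof. ∎

## 4. Proof of Theorems 1 and 2

Let $\Lambda>0$ be the solution of $\sum E|X_i|^2\omega(|X_i|/\Lambda)=1$. We will prove
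$$\Delta\le C(\|T\|+\Lambda).\tag{15}$$
This implies Theorem 1. Indeed, for $3\le p<6$ we have $\omega(t)\le C(6-p)^{-2}t^{p-2}$, so
$$\Lambda\le\big(C(6-p)^{-2}\beta_p\big)^{1/(p-2)}\le C(6-p)^{-1/2}\beta_p^{1/(p-2)}.$$
Also $\omega(t)\le t^4\log^2(2ed)+1/(2d)$, so $\Lambda^4\le2\beta_6\log^2(2ed)$.

We prove (15) (Case 1) and Theorem 2 (Case 2) together, with the following parameters.

- In Case 1, let $b=\Lambda$ and $r=20\Lambda$.
- In Case 2, let $b=d^{3/4}\lambda$ and $r=10\sqrt d\,\lambda$.

Assume $b$ is small, so that $r\le1$. Note that $\beta_3\le d^{3/2}\lambda$, since $|x|^3\le\sqrt d\sum_j|x_j|^3$.

### Step 1. The error after smoothing

Put
$$\bar X_i=X_i1\{|X_i|\le1\},\quad a_i=E\bar X_i,\quad Y_i=\bar X_i-a_i,\quad H=\sum EX_iX_i^\top1\{|X_i|>1\}.$$
Define $T_i,T_Y,\sigma,\kappa$ from the $Y_i$ as in Lemma 6. For an index set $J$, let $\mu_J$ be the law of $\sum_JX_i$, and let $\gamma_J$ be the centred Gaussian law with the same covariance.

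Truncation changes $\mu_J$ by at most $2q$ in total variation norm. Since $a_i=-EX_i1\{|X_i|>1\}$, it changes the mean by at most $(q\|H\|)^{1/2}$, and it lowers the covariance by a matrix between $0$ and $2H$. So (3) and (5) give
$$\|(\mu_J-\gamma_J)*\phi\|_1\le C\Big(q+\|H\|+\Big\|\sum_{i\in J}T_i\Big\|+\sigma+\kappa\Big).\tag{16}$$
We have replaced $\sigma^2$ by $\sigma$, which is allowed because the left side is at most $2$.

Let $\epsilon=q+\|H\|+\|T_Y\|+\sigma+\kappa$. We claim that
$$\epsilon\le C(\|T\|+b)\ \text{ in Case 1},\qquad\epsilon\le C(b+q)\ \text{ in Case 2}.\tag{17}$$
Both cases use the bound $\|Y_i\cdot Y_j'\|_{L^m}\le4\|\bar X_i\cdot\bar X_j'\|_{L^m}$, which follows from Jensen's inequality.

*Case 1.* By the definition of $\Lambda$,
$$\sum E|X_i|^31\{|X_i|>b\}\le b,\qquad\sum E|X_i|^61\{|X_i|\le b\}\le b^4.$$
The first inequality bounds $q$, $\|H\|$, $\sum|a_i|$ and $\|T_Y-T\|$ by $Cb$. Together the two give $\sigma^2\le C\sum(E|X_i|^3)^2\le Cb^2$. Splitting at $|X_i|=b$ and using (4), we get $\kappa\le16\|\sum E\bar X_i^{\otimes4}\|\le16(b^2+b)$.

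*Case 2.* Conditioning on $X_i$ gives
$$\sum_{i,j}E|X_i\cdot X_j'|^3\le\lambda\beta_3\le b^2.$$
Since $|\bar X_i\cdot\bar X_j'|\le1$, this bounds each of $\|T_Y\|^2$, $\sigma^2$ and $\kappa^2$ by $Cb^2$. By Hölder's inequality,
$$\|H\|^2=\sum_{i,j}E(X_i\cdot X_j')^21\{|X_i|>1,|X_j'|>1\}\le b^{4/3}q^{2/3}.$$
This proves (17).

### Step 2. Symmetrization and partition

Let $D_i=(X_i-X_i')/2$ and $v_i=D_i1\{|D_i|\le r\}$. We have $\sum ED_iD_i^\top=I/2$, and we claim that
$$\tfrac25I\preceq\sum Ev_iv_i^\top\preceq\tfrac12I,\qquad\sum E|v_i|^6\le Cb^4.\tag{18}$$

In Case 1, $|D_i|\le\max(|X_i|,|X_i'|)$ gives
$$\sum E|D_i|^2\omega(|D_i|/b)\le2.\tag{19}$$
Hence $\sum E|D_i|^21\{|D_i|>r\}\le1/10$. The sixth-moment bound follows from $t^4\le20^3\omega(t)$ for $t\le20$.

In Case 2, $\sum E|v_i|^6\le r^4d\le Cb^4$. For unit $\theta$, Hölder's inequality gives
$$\sum E(\theta\cdot D_i)^21\{|D_i|>r\}\le\lambda^{2/3}\beta_3^{1/3}/r\le1/10.$$
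This proves (18).

By Jensen's inequality and Lemma 5, $E\|\sum\varepsilon_iEv_iv_i^\top\|_{op}\le Cb$. Also $E\|\sum\varepsilon_iT_i\|^2=\sigma^2$. By Markov's inequality, some choice of signs makes these two norms at most $1/15$ and $2\sigma$ respectively. The corresponding partition $J_+\cup J_-$ satisfies
$$\sum_{J_\pm}Ev_iv_i^\top\succeq I/6,\qquad\Big\|\sum_{J_\pm}T_i\Big\|\le\|T_Y\|+\sigma.$$
Write $\mu_\pm$ and $\gamma_\pm$ for the associated laws. Each $\gamma_\pm$ has covariance $\succeq I/3$, and (16) gives
$$\|(\mu_\pm-\gamma_\pm)*\phi\|_1\le C\epsilon.\tag{20}$$

### Step 3. The law $\mu_+$ almost has a Gaussian factor

We claim that some probability measure $\nu$ satisfies
$$\|\mu_+-\nu*\phi\|_{\mathcal C}\le Cb.\tag{21}$$
All sums in this step are over $J_+$.

Swapping $X_i$ and $X_i'$ on the symmetric event $\{|D_i|\le r\}$ preserves their joint law. Therefore $\mu_+$ is the law of
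$$\sum(X_i-v_i)+\sum\varepsilon_iv_i.$$
Let $\hat\Sigma=\sum v_iv_i^\top$. Symmetrization, Lemma 5 and (18) give $E\|\hat\Sigma-E\hat\Sigma\|_{op}\le Cb$. So the event $\Omega=\{\hat\Sigma\succeq I/9\}$ has probability at least $1-Cb$.

Condition on all pairs $(X_i,X_i')$. On $\Omega$, replace $\sum\varepsilon_iv_i$ by a vector with law $\gamma_{\hat\Sigma}$. Off $\Omega$, replace it by a vector with law $\phi$. The resulting mixture has the form $\nu*\phi$. To prove (21), it remains to show that $E[\Delta(v)1_\Omega]\le Cb$, where $v=(v_i)_{J_+}$ with zero vectors discarded. On $\Omega$, the normalized frame has lengths at most $3|v_i|\le3r$.

*Case 1.* Let $Q=\sum|v_i|^2\omega(|v_i|/b)$, so that $EQ\le2$ by (19). On $\Omega$, Proposition 9 applies with parameter $60b(1+Q)$, because
$$\sum9|v_i|^2\,\omega\Big(\frac{|v_i|}{20b(1+Q)}\Big)\le\frac{9Q}{20(1+Q)}\le1.$$
Hence $E[\Delta(v)1_\Omega]\le Cb$.

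*Case 2.* Let $\tau=54\lambda/\eta^4$ and $G(\theta)=\sum((\theta\cdot v_i)^2-\tau^2)_+$. For $|\theta|\le3$ we have $EG(\theta)\le27\lambda/\tau=\eta^4/2$.

The map $t\mapsto(t-\tau^2)_+$ is $1$-Lipschitz and vanishes at $0$. By the contraction principle [8, Theorem 4.12], applying such a map to each coordinate at most doubles the expected supremum of the absolute value of a Rademacher process. Combined with symmetrization and Lemma 5, this gives
$$E\sup_{|\theta|\le3}|G(\theta)-EG(\theta)|\le4E\sup_{|\theta|\le3}\Big|\sum\varepsilon_i(\theta\cdot v_i)^2\Big|\le Cb.$$
So $\sup_{|\theta|\le3}G(\theta)\le\eta^4$ with probability at least $1-Cb$.

On the intersection of this event with $\Omega$, the normalized frame satisfies the hypotheses of Proposition 10, since $\|\hat\Sigma^{-1/2}\|_{op}\le3$ and $3r\le\tau\sqrt d$. There $\Delta(v)\le C\tau d^{3/4}\le Cb$. This proves (21).

### Step 4. Conclusion

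Write
$$\mathcal L(W)-\gamma_I=(\mu_--\gamma_-)*(\mu_+-\nu*\phi)+(\mu_--\gamma_-)*\phi*\nu+(\mu_+-\gamma_+)*\gamma_-.$$
The first term has $\mathcal C$-norm at most $Cb$ by (21). The other two have $L^1$ norm at most $C\epsilon$ by (20). Together with (17), this proves (15) and Theorem 2. ∎

## 5. Proof of Theorem 3

**(a)** The example is suggested by the signed-triangle statistic that distinguishes Wishart matrices from Gaussian matrices [4].

The vector $\xi$ is centred, has covariance $I$, and satisfies $|\xi|=\sqrt d$. Hypercontractivity for quadratic forms in random signs gives $E(\theta\cdot\xi)^6\le5^6$.

Let $b=d^{3/4}/\sqrt n$ be small. Index the coordinates by the edges of the complete graph on $k$ vertices. An entry of $T$ equals $n^{-1/2}$ if its three edges form a triangle, and is zero otherwise. In Lemma 6 with $Y_i=X_i$ we therefore have $\sigma^2\le\|T\|^2\le Cb^2$. Also $\kappa\le\beta_6^{1/2}=b^2$ by (4).

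For $x\in\mathbb R^d$, let $\hat x$ be the corresponding symmetric $k\times k$ matrix with zero diagonal. Put
$$Q(x)=\operatorname{tr}\hat x^3=6\sum_{i<j<l}x_{ij}x_{jl}x_{il}.$$
Then $-\langle T,\nabla^3\gamma_I\rangle=n^{-1/2}Q\,\gamma_I$. Let $s=\sqrt{10/9}$. Evaluating (6) on $sA$ gives, for every convex $A$,
$$\Delta\ge\frac{|E[Q(Z)1_A(Z)]|}{6s^3\sqrt n}-Cb^2.$$
It therefore suffices to find a convex $A$ with $|E[Q(Z)1_A(Z)]|\ge k^{3/2}/C$.

The function $F(x)=\operatorname{tr}(\hat x+\sqrt kI)^4$ is convex, and its odd part is $4\sqrt k\,Q(x)$. The Gaussian Poincaré inequality and the standard bound $E\operatorname{tr}\hat Z^6\le Ck^4$ give
$$\operatorname{Var}F(Z)\le CE\operatorname{tr}(\hat Z+\sqrt kI)^6\le Ck^4.$$
Put $U=(F(Z)-EF(Z))/k^2$ and $V=Q(Z)/k^{3/2}$. Then $EU^2\le C$, $EV=0$ and $EV^2=36\binom k3/k^3\in[1,6]$. Hypercontractivity gives $EV^4\le C$. Since $Q$ is odd,
$$4\le4EV^2=E[UV]=-\int_{\mathbb R}E[V1\{U\le t\}]\,dt.$$
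By $EV=0$ and Hölder's inequality, the integrand is at most $CP(|U|\ge|t|)^{3/4}\le C|t|^{-3/2}$ in absolute value. So its absolute value is at least $1/C$ for some $t$. The corresponding sublevel set of $F$ is the required convex set.

**(b)** Choose $a$ with $2/(p-2)<a<1/2$, and let $m=\lceil d^a\rceil$. Take the summands $\varepsilon_{jl}e_j/\sqrt m$ for $j\le d$ and $l\le m$, where $e_j$ are the standard basis vectors. Then $T=0$, and $\beta_p=dm^{1-p/2}$ tends to zero polynomially.

The convex function $\sum_jx_j^4$ has mean $3d-2d/m$ under $W$ and mean $3d$ under $Z$. Both variances are $O(d)$, while $d/m\gg\sqrt d$. By Chebyshev's inequality, the convex set $\{\sum x_j^4\le3d-d/m\}$ shows that $\Delta\to1$. ∎
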